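# Multiplicative Polynomial Laws on Rings with Involution are Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaccarino proved that a homogeneous multiplicative polynomial law on a free ring factors uniquely through the determinant of generic matrices. We extend this theorem to rings with involution, with the Pfaffian in place of the determinant. The result holds over $\mathbb Z$ and covers linear, symplectic and orthogonal invariants at once. We also extend it from free to formally smooth algebras. As applications, we prove a conjecture of Moakher and Quast on symplectic determinant laws, and we describe Lafforgue's $Sp_{2n}$-pseudocharacters over every commutative ring.

## Introduction

Let $K$ be a commutative ring. Vaccarino [25] showed that, on a free ring, homogeneity and multiplicativity characterize the determinant. We prove a more general statement about the Pfaffian, for which we need some definitions.

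A *hermitian algebra* is a $K$-algebra $R$ with a $K$-linear involution $*$ and a submodule $\Lambda$ of symmetric elements such that $1\in\Lambda$ and $u\Lambda u^*\subset\Lambda$ for all $u\in R$. Then $\Lambda$ contains every $u+u^*$; it is a form parameter in the sense of Bak. If $1/2\in K$, it consists of all symmetric elements. Morphisms are required to preserve $*$ and $\Lambda$.

The basic example is $M_{2n}(B)$, for $B$ commutative, with
$$J=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix},\qquad Y^*=JY^\top J^{-1},\qquad \Lambda=\{Y: YJ\text{ is alternating}\}.$$
For $Y\in\Lambda$ we put $\operatorname{pf}(Y)=\operatorname{Pf}(YJ)/\operatorname{Pf}(J)$.

A *Pfaffian law of degree $n$* on $R$, with values in a commutative $K$-algebra $B$, is a polynomial law $P:\Lambda\to B$ that is homogeneous of degree $n$ and satisfies
$$P(1)=1,\qquad P(ubu^*)=P(uu^*)\,P(b),\tag{P1}$$
$$P(a)\,P(b-bu^*aub)=P(b)\,P(a-aubu^*a)\tag{P2}$$
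for $a,b\in\Lambda$ and $u\in R$, after every extension of scalars.

Let $j_n:R\to M_{2n}(\mathcal O_n(R))$ be the universal morphism to such a matrix algebra. Let $C_n(R)=\mathcal O_n(R)^{Sp_{2n}}$ be the ring of invariants for conjugation. Then $\operatorname{pf}\circ j_n$ is a Pfaffian law with values in $C_n(R)$.

We shall use the following hermitian algebras.

* The free one, $F=K\langle x_s,x_s^*,z_t\rangle_{s\in S,\,t\in T}$, with $z_t^*=z_t$ and $\Lambda$ the set of all symmetric elements.
* $W\times W^{op}$ for any algebra $W$, with the exchange involution and $\Lambda\cong W$ the diagonal. Its Pfaffian laws are exactly the homogeneous multiplicative laws on $W$. Moreover $\operatorname{pf}$ becomes $\det$, and $C_n$ is the ring of $GL_n$-invariants of the scheme of $n$-dimensional representations of $W$ (Lemma 1.1.3).
* $M_2(F)$, with $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)^*=\left(\begin{smallmatrix}d^*&-b^*\\-c^*&a^*\end{smallmatrix}\right)$ and $\Lambda=\{u+u^*\}$. Here $C_n$ is the ring of orthogonal invariants of $n\times n$ matrices (see 2.3).
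* A group algebra $K\Pi$, with $\gamma^*=\gamma^{-1}$ and $\Lambda=K+\{u+u^*\}$.

An algebra is *formally smooth* if homomorphisms from it lift modulo nilpotent ideals. Free algebras and path algebras of finite quivers are examples.

**Theorem.** *Let $R$ be one of the following hermitian algebras:*

* *(a) $F$, $F\times F^{op}$ or $M_2(F)$, with $K$ arbitrary;*
* *(b) the group algebra of a free group, with $K$ arbitrary;*
* *(c) $W\times W^{op}$, with $W$ finitely generated and formally smooth, and $K$ noetherian;*
* *(d) a finitely generated formally smooth algebra with involution, with $K$ noetherian and $1/2\in K$.*

*For every Pfaffian law $P:\Lambda\to B$ of degree $n$, exactly one homomorphism of $K$-algebras $\phi:C_n(R)\to B$ satisfies*
$$P=\phi\circ\operatorname{pf}\circ j_n .$$

Vaccarino's theorem is the case $F\times F^{op}$ with $K=\mathbb Z$. Part (c) strengthens it in its own setting.

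Every hermitian algebra is a quotient of some $F$. Hence every Pfaffian law, on any algebra, satisfies all the identities of the Pfaffian of generic matrices. We draw two consequences, whose terminology is recalled in 1.1 and 3.4.

**Corollary A.** *Let $1/2\in K$. Every weak symplectic determinant law $(D,P)$ on a $K$-algebra with involution satisfies $\operatorname{CH}(P)\subset\ker D$, and so is a symplectic determinant law.*

**Corollary B.** *For every group $\Pi$ and every commutative ring $B$, Lafforgue's $Sp_{2n}$-pseudocharacters of $\Pi$ over $B$ correspond bijectively to the $B$-valued Pfaffian laws of degree $n$ on $\mathbb Z\Pi$. If $1/2\in B$, these are the $2n$-dimensional symplectic determinant laws on $B\Pi$.*

The closest earlier work is that of Moakher and Quast [20], who introduced the axiomatic study of Pfaffians as polynomial laws over $\mathbb Z[1/2]$. They conjectured Corollary A, and they proved Corollary B for reduced $\mathbb Z[1/2]$-algebras and for $\mathbb Q$-algebras. The analogue of Corollary B for $GL_n$ is due to Emerson and Morel [9].

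In characteristic zero the comparison between laws and invariants goes back to Procesi [21]. For general finitely generated algebras the comparison map is an adequate homeomorphism, and an isomorphism on the multiplicity-free locus [26], [20]. Luo [19] showed that it need not be injective, so some hypothesis on $R$ is needed. Over infinite fields of characteristic different from $2$, Lopatin [17] found the relations among Zubkov's generators [27] of the orthogonal and symplectic matrix invariants. Part (a) presents these rings over $\mathbb Z$, characteristic $2$ included.

The proof of (a) does not use the theorems of Donkin, Zubkov, Vaccarino or Lopatin on matrix invariants. It takes three sections. In §1 we extend a Pfaffian law to matrices and reduce to linear pencils. In §2 we prove a perfect duality between two lattices of semi-invariants. In §3 we combine these results and derive the rest of the Theorem and the corollaries.

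## §0 Notation and Conventions

Algebras are associative and unital. The letters $B$ and $L$ denote commutative $K$-algebras, and $n\ge1$ is fixed. Classical groups are group schemes, and invariants and cohomology are taken in that sense. We write $X^\top$ for a transpose and $M^\vee$ for a dual module.

A polynomial law $M\to M'$ is a family of maps $L\otimes M\to L\otimes M'$, natural in $L$. Homogeneous laws of degree $n$ correspond to linear maps on the divided power $\Gamma_n(M)$, and $\Gamma_n$ commutes with base change [23]. Quadratic maps extend uniquely to laws of degree $2$. This defines $ubu^*\in L\otimes\Lambda$ for $u\in L\otimes R$ and $b\in L\otimes\Lambda$.

An element of $L\otimes M$ is *near* $m_0\in M$ if it is congruent to $m_0$ modulo a nilpotent ideal of $L$.

## §1 Pfaffian Laws and Hermitian Matrices

### 1.1

**Lemma 1.1.1.** *Two polynomial laws that agree near some $m_0$ are equal.*

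*Proof.* Let $m\in L\otimes M$. The laws agree at $m_0+\tau(m-m_0)$ over every $L[\tau]/(\tau^k)$, hence over $L[\tau]$. Put $\tau=1$. ∎

The law $\operatorname{pf}$ satisfies (P1) because $\operatorname{pf}(ubu^*)=\det(u)\operatorname{pf}(b)$. For invertible $a,b$, the two sides of (P2) are the two Schur complement expansions of the Pfaffian of $\left(\begin{smallmatrix}a&aub\\bu^*a&b\end{smallmatrix}\right)$. So (P2) holds by Lemma 1.1.1.

Let $\mathcal P_n(R)$ be the quotient of $\operatorname{Sym}_K\Gamma_n(\Lambda)$ by the coefficients of the identities (P1) and (P2). It receives the universal Pfaffian law and is generated by the coefficients of that law. It is functorial in $R$, and a morphism that is surjective on $\Lambda$ induces a surjection. The law $\operatorname{pf}\circ j_n$ gives a natural homomorphism
$$\pi:\mathcal P_n(R)\longrightarrow C_n(R).$$
The Theorem asserts that $\pi$ is bijective.

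**Remark 1.1.2.** A *symplectic representation* of $R$ over $B$ is a projective $B$-module of rank $2n$ with a nonsingular alternating form, together with a morphism from $R$ to its hermitian algebra of endomorphisms. In a basis, this algebra and $\operatorname{pf}$ are given by the formulas of the Introduction, with an invertible alternating matrix $\Omega$ in place of $J$. Zariski-locally one can take $\Omega=J$. So $C_n(R)$ is the ring of rules that attach an element of $B$ to each symplectic representation over each $B$, compatibly with isomorphisms and base change.

**Lemma 1.1.3.** *The Pfaffian laws of degree $n$ on $W\times W^{op}$ are the homogeneous multiplicative laws of degree $n$ on $W$. The symplectic representations of $W\times W^{op}$ are equivalent to the representations of $W$ of rank $n$, and $\operatorname{pf}$ corresponds to $\det$.*

*Proof.* Every multiplicative law $D$ with commutative values satisfies
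$$D(1-vw)=D(1-wv).\tag{1}$$
For $v$ near $1$ this follows by conjugation, and Lemma 1.1.1 gives the general case.

For $u=(v,w)$, axiom (P1) reads $P(1)=1$ and $P(vbw)=P(vw)P(b)$. This is equivalent to multiplicativity. Axiom (P2) then follows from (1) applied to $wa$ and $vb$.

The idempotents $(1,0)$ and $(0,1)$ split a symplectic representation into two Lagrangians, $V\oplus V^\vee$. Here $V$ is an arbitrary representation of $W$ of rank $n$, and $\operatorname{pf}(a,a)=\det(a|V)$. ∎

Let $1/2\in K$. Following [20], a *weak symplectic determinant law* of dimension $2n$ is a pair of homogeneous laws $D:R\to B$ and $P:\Lambda\to B$, of degrees $2n$ and $n$, such that $D$ is multiplicative, $D(u^*)=D(u)$, $P(1)=1$ and $P^2=D|_\Lambda$.

**Lemma 1.1.4.** *If $1/2\in K$, these pairs are exactly the $(D,P)$ with $P$ a Pfaffian law and $D(u)=P(uu^*)$.*

*Proof.* Let $P$ be a Pfaffian law. Then $D$ is multiplicative by (P1). Replace $u$ by $\tau u$ in (P2) and take the coefficient of $\tau^{2n}$:
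$$P(a)P(bu^*aub)=P(b)P(aubu^*a).$$
For $a=b=1$ this gives $D(u^*)=D(u)$. For $a=u=1$ it gives $D(b)=P(b)^2$.

Conversely, let $(D,P)$ be given. Since $2$ is invertible, two scalars near $1$ with equal squares are equal. The laws $P(ubu^*)$ and $D(u)P(b)$ have equal squares, so they agree near $(u,b)=(1,1)$, hence everywhere. This gives $D(u)=P(uu^*)$ and (P1). The two sides of (P2) have equal squares by (1), and the same argument applies near $(a,b,u)=(1,1,0)$. ∎

### 1.2

In this subsection $K=\mathbb Z$, and $\Lambda$ and $R/\Lambda$ are free abelian groups. Give $M_N(R)$ the conjugate-transpose involution. Let $\Lambda_N$ be the group of matrices $Y=Y^*$ with diagonal entries in $\Lambda$.

**Proposition 1.2.1.** *Let $P:\Lambda\to B$ be a Pfaffian law. There is a unique polynomial law $P_N:\Lambda_N\to B$ such that*
$$P_N\big(\ell\operatorname{diag}(d_1,\dots,d_N)\,\ell^*\big)=P(d_1)\cdots P(d_N)\tag{2}$$
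*for $\ell$ lower unitriangular. It has the following properties after any extension of scalars.*

* *(i) $P_{N+N'}(Y\oplus Y')=P_N(Y)P_{N'}(Y')$.*
* *(ii) $P_N(gYg^*)=P_N(Y)$ if $g$ is a permutation matrix, or is upper or lower unitriangular.*
* *(iii) $P_N(gYg^*)=P_N(Y)\prod_iP(g_ig_i^*)$ if $g=\operatorname{diag}(g_1,\dots,g_N)$.*

*Proof.* If $a\in L\otimes\Lambda$ is invertible, then $a^{-1}=a^{-1}a(a^{-1})^*$ lies in $L\otimes\Lambda$. So Gaussian elimination writes each $Y$ near $1$ uniquely as $\ell\operatorname{diag}(d_i)\ell^*$, with $d_i\in L\otimes\Lambda$ near $1$. Put $Q(Y)=\prod P(d_i)$. The law $P_N$ must agree with $Q$ near $1$, so it is unique.

We first show that $Q$ is invariant under the exchange of the indices $i$ and $i+1$. Eliminate the first $i-1$ indices, and let $\left(\begin{smallmatrix}a&x\\x^*&b\end{smallmatrix}\right)$ be the leading block of the remaining matrix. The exchange replaces
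$$(d_i,d_{i+1})=(a,\;b-x^*a^{-1}x)\qquad\text{by}\qquad(b,\;a-xb^{-1}x^*).$$
The other $d_j$ do not change, because the Schur complement of this block does not depend on the order of its two indices. The invariance is now (P2) with $u=a^{-1}xb^{-1}$.

Next we show that $Q$ is polynomial. Choose a basis $(Y_\alpha)$ of $\Lambda_N$ with each $Y_\alpha$ supported on a set of positions $\{(i,j),(j,i)\}$. For any finite set of indices $\alpha$, the values $Q(1+\sum\tau_\alpha Y_\alpha)$ over the rings $\mathbb Z[\tau]/(\tau)^k$ define a power series $q\in B[[\tau]]$.

The entries $d_1,\dots,d_{N-1}$ do not involve the variables occurring in the last row. If $Y'$ is the leading block of size $N-1$ and $(v,y)$ is the last row, then $d_N=y-vY'^{-1}v^*$ has degree at most $2$ in those variables. So $q$ has degree at most $2n$ in them. By permutation invariance the same holds for every row. Hence $q$ is a polynomial.

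These polynomials are compatible as the finite set grows. They therefore define a polynomial law $P_N$ on $\Lambda_N$ that equals $Q$ near $1$.

Near $1$ we have (2), (i), and (ii) for permutations and lower unitriangular matrices. Property (iii) holds near $1$ by (P1), since
$$g\ell d\ell^*g^*=(g\ell g^{-1})(gdg^*)(g\ell g^{-1})^*.$$
By Lemma 1.1.1 all these identities hold everywhere. Finally, a permutation conjugates upper unitriangular matrices to lower ones. ∎

### 1.3

Let $K=\mathbb Z$, let $S$ and $T$ be finite, and let $R$ be one of the three rings in (a). For $F\times F^{op}$ only the ring structure of $F$ matters, so in that case we take $S=\emptyset$. Bases of words show that 1.2 applies. Let $P$ be the universal law, with values in $\mathcal P=\mathcal P_n(R)$.

Grade $R$ by word length. We identify $R_0$ with the ring of scalar, diagonal or arbitrary matrices in $M_2(\mathbb Z)$, respectively. Then $M_N(R_0)\subset M_{2N}(\mathbb Z)$.

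**Lemma 1.3.1.** *For $g\in L\otimes M_N(R_0)$, viewed as a $2N\times2N$ matrix, $P_N(gYg^*)=\det(g)^nP_N(Y)$.*

*Proof.* Near $1$, the matrix $g$ is a product of a lower unitriangular, a diagonal and an upper unitriangular matrix over $L\otimes R_0$. For $c\in L\otimes R_0$ we have $cc^*=\det c$, so $P(cc^*)=(\det c)^n$. Apply Proposition 1.2.1 and Lemma 1.1.1. ∎

A *pencil* is an element of $L\otimes\Lambda_N$ whose entries have degree at most $1$. The value of $P_N$ on the generic pencil is a polynomial with coefficients in $\mathcal P$. Let $\mathcal P^{[N]}$ be the additive group spanned by these coefficients. The next proof is a hermitian form of Higman's linearization [12].

**Lemma 1.3.2.** *The ring $\mathcal P$ is the increasing union of the $\mathcal P^{[N]}$.*

*Proof.* Let $L$ be a polynomial ring over $\mathbb Z$. The value of $P_N$ on any pencil over $L$ lies in $L\otimes\mathcal P^{[N]}$. Thus $1\in\mathcal P^{[1]}$, and (i) gives $\mathcal P^{[N]}\mathcal P^{[N']}\subset\mathcal P^{[N+N']}$. So the union is increasing and is a subring. Since $P_1=P$, it suffices to find, for each $Y\in L\otimes\Lambda_N$, a pencil $\tilde Y$ with $P_{\tilde N}(\tilde Y)=\pm P_N(Y)$.

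For $c\in L\otimes\Lambda$ put $\mathsf H(c)=\left(\begin{smallmatrix}0&1\\1&c\end{smallmatrix}\right)$. Property (iii) with $g=\operatorname{diag}(\tau^{-1},\tau)$ gives $P_2(\mathsf H(c))=P_2(\mathsf H(\tau^2c))$. Both sides are polynomials in $\tau$, and putting $\tau=0$ shows that the value is independent of $c$. For $c=1$ it is $P(1)P(-1)=(-1)^n$, by (ii) and (2).

The inverse of $\mathsf H(c)$ is $\left(\begin{smallmatrix}-c&1\\1&0\end{smallmatrix}\right)$. For a matrix $v$ with two columns $v_1,v_2$, block elimination therefore gives
$$P_N\big(Y'+v_1cv_1^*-v_1v_2^*-v_2v_1^*\big)=(-1)^nP_{N+2}\begin{pmatrix}\mathsf H(c)&v^*\\v&Y'\end{pmatrix}.\tag{3}$$

Suppose that $Y$ has degree $d\ge2$. We have $R_d=R_1R_{d-1}$. Also, $\Lambda$ is spanned by the elements $u+u^*$ together with, when $R=F$, the words $ww^*$ and $wz_tw^*$. So the part of $Y$ of degree $d$ is a finite sum of terms $v_1cv_1^*$ and $-v_1v_2^*-v_2v_1^*$, with $v_1,v_2,c$ of degree less than $d$. Formula (3) removes these terms one at a time and introduces only entries of degree less than $d$. Induction on $d$ finishes the proof. ∎

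## §2 Pfaffians and Semi-invariants of Matrices

### 2.1

Let $\mathbf G$ be a product of general linear groups over $\mathbb Z$, with Weyl modules $\Delta(\lambda)$ and dual Weyl modules $\nabla(\lambda)$. A module is *good* if it has a filtration with factors $\nabla(\lambda)$. A *Weyl filtration* is one with factors $\Delta(\lambda)$. We use three standard facts.

* **(G1)** $\operatorname{Ext}^i(\Delta(\mu),\nabla(\lambda))=0$ unless $i=0$ and $\lambda=\mu$. In that case it is $\mathbb Z$, generated by a map that is bijective on highest weight spaces. Tensor products preserve good filtrations and Weyl filtrations [13, II.4.13, II.4.21, II.B].
* **(G2)** For free modules $V,V'$ of finite rank, the symmetric powers of $V\otimes V'$ are good for $GL(V)\times GL(V')$. Those of $S^2V$ and $\wedge^2V$ are good for $GL(V)$ [1], [3]. By (G1), those of $V\otimes V$ are good for $GL(V)$.
* **(G3)** For a partition $\lambda$, the modules $\nabla(\lambda)$ and $\Delta(\lambda)$ are the values at $V$ of the Schur and Weyl functors. These values are zero if $\lambda$ has more than $\operatorname{rank}V$ parts [1].

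If $M$ is good and $B$ is any abelian group, then (G1) and a two-term free resolution of $B$ give
$$(M\otimes B)^{\mathbf G}=M^{\mathbf G}\otimes B,\qquad H^1(\mathbf G,M\otimes B)=0.\tag{4}$$

Let $\mathbf G=\prod GL(U_i)$. Let $V_i\subset U_i$ be spanned by the first few basis vectors, and let $p$ be the family of coordinate projections $U_i\to V_i$. The functor $M\mapsto pM$ is exact from polynomial $\mathbf G$-modules to polynomial $\prod GL(V_i)$-modules. The following lifting principle is familiar from Donkin's work [7].

**Lemma 2.1.1.** *Let $M'$ and $M$ be polynomial modules of finite rank, with $M'$ having a Weyl filtration and $M$ good. Then $\operatorname{Hom}(M',M)\to\operatorname{Hom}(pM',pM)$ is surjective.*

*Proof.* By (G1) and (G3), both sides are exact in each variable along the filtrations. So we may assume $M'=\Delta(\mu)$ and $M=\nabla(\lambda)$. If the target is nonzero, then $\lambda=\mu$ and $p$ fixes the highest weight spaces. A generator then maps to a generator. ∎

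### 2.2

Consider a finite quiver in which each arrow is declared *general*, *symmetric* or *alternating*. Arrows of the last two types must be loops.

Let $m=(m_i)$ be a family of positive integers indexed by the vertices. Let $E(m)$ be the space of families $X=(X_e)$, where for $e:i\to i'$ the matrix $X_e$ has size $m_i\times m_{i'}$ and the declared type. The group $GL(m)=\prod GL_{m_i}$ acts by $X_e\mapsto g_iX_eg_{i'}^\top$. For another family $\nu$ of positive integers put
$$SI(m,\nu)=\Big\{f\in\mathbb Z[E(m)]:\ f(gX)=\prod_i\det(g_i)^{\nu_i}f(X)\Big\}.$$
Define $E'$ and $SI'$ in the same way, with the types symmetric and alternating interchanged.

Assume that $\sum m_i\nu_i=2d$ is even. Then $SI(m,\nu)$ and $SI'(\nu,m)$ are saturated subgroups, hence direct summands, of the groups of forms of degree $d$.

Let $\Xi=\{(i,a,b):1\le a\le\nu_i,\ 1\le b\le m_i\}$. For $A\in E'(\nu)$ and $X\in E(m)$, regard $A_e\otimes X_e$ as a $\Xi\times\Xi$ matrix supported in the block $(i,i')$. Put
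$$\Theta(A,X)=\operatorname{Pf}\Big(\sum_{e\text{ not general}}A_e\otimes X_e+\sum_{e\text{ general}}\big(A_e\otimes X_e-(A_e\otimes X_e)^\top\big)\Big).$$
The matrix in this formula is alternating. The rule $\operatorname{Pf}(gZg^\top)=\det(g)\operatorname{Pf}(Z)$ shows that
$$\Theta\in SI'(\nu,m)\otimes SI(m,\nu).$$

**Theorem 2.2.1.** *The tensor $\Theta$ induces an isomorphism $SI'(\nu,m)^\vee\to SI(m,\nu)$.*

This is an integral Pfaffian version of the reciprocity of Derksen and Weyman [5]. Over fields, related spanning theorems are proved in [6], [18], [2] and [24]. The use of lifting and Young subgroups below follows [7], [6] and [18].

*Proof.* The image of the map is the span of the coefficients of $\Theta$ as a polynomial in $A$. It suffices to prove that this span is $SI(m,\nu)$. Indeed, the same statement with the two sides exchanged then shows that the ranks are equal.

*Step 1: polarization.* Let $U_i$ be free on the symbols $u_\xi$ with $\xi=(i,a,b)\in\Xi$. Let $V_i$ be spanned by the $u_{(i,1,b)}$. Let $M$ be the $d$-th symmetric power of the direct sum, over the arrows, of $U_i\otimes U_{i'}$, $S^2U_i$ or $\wedge^2U_i$, according to the type. We write its variables as $X_e(\xi,\xi')$. Put
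$$M'=\bigotimes_i(\wedge^{m_i}U_i)^{\otimes\nu_i},\qquad \eta=\bigotimes_{i,a}u_{(i,a,1)}\wedge\dots\wedge u_{(i,a,m_i)}\in M'.$$
The module $M$ is good and $M'$ has a Weyl filtration. Moreover $pM=\mathbb Z[E(m)]_d$, and $pM'$ is the character $\prod\det^{\nu_i}$. The latter is generated by $\kappa\eta$, where $\kappa$ is the endomorphism $u_{(i,a,b)}\mapsto u_{(i,1,b)}$.

Let $f\in SI(m,\nu)$. By Lemma 2.1.1, the morphism $\kappa\eta\mapsto f$ lifts to $\tilde f:M'\to M$. Put $h=\tilde f(\eta)$. A morphism of polynomial modules commutes with all endomorphisms of the $U_i$, so $\kappa h=f$.

Call *blocks* the subsets of $\Xi$ on which $(i,a)$ is constant. Let $\mathfrak S$ be the product of their symmetric groups. Like $\eta$, the element $h$ has weight $(1,\dots,1)$ and is *skew*, that is, $\sigma h=\operatorname{sgn}(\sigma)h$ for $\sigma\in\mathfrak S$.

*Step 2: matchings.* A *labelled matching* $\mu$ is a partition of $\Xi$ into pairs, each labelled by an arrow joining the vertices of its two members. Pairs labelled by a general arrow are ordered from tail to head. The monomials $X^\mu=\prod X_e(\xi,\xi')$, defined up to sign, form a basis of the weight space $(1,\dots,1)$ of $M$. The group $\mathfrak S$ permutes them up to sign.

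Call $\mu$ *degenerate* if one of its pairs lies within a block and is labelled by a symmetric arrow. The transposition of such a pair fixes $X^\mu$ and negates $h$. Since we work over $\mathbb Z$, a degenerate $X^\mu$ does not occur in $h$.

Define $\tilde\Theta$ like $\Theta$, but replace the entry $A_e(a,a')X_e(b,b')$ of $A_e\otimes X_e$ at $(\xi,\xi')$ by $A_e(a,a')X_e(\xi,\xi')$. Then $\kappa\tilde\Theta=\Theta$. An element of $\mathfrak S$ permutes the rows and columns of this matrix simultaneously, so $\tilde\Theta$ is skew. Expanding the Pfaffian gives
$$\tilde\Theta=\sum_\mu\pm A^\mu X^\mu,\qquad A^\mu=\prod A_e(a,a').$$

When $e$ is symmetric, $A_e$ is alternating. So $A^\mu=0$ exactly when $\mu$ is degenerate. Otherwise $A^\mu$ is a monomial up to sign. Its exponents count the pairs of $\mu$ that have a given label and join two given blocks, taken in order if the label is general. Two matchings have the same counts exactly when they lie in one $\mathfrak S$-orbit, since a bijection between pairs of the same kind defines an element of $\mathfrak S$.

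Thus, for each orbit $O$ of nondegenerate matchings, one coefficient of $\tilde\Theta$ is a skew element $h_O=\sum_{\mu\in O}\pm X^\mu$. The coefficients of a skew element on an orbit are determined by any one of them. Hence $h$ is an integer combination of the $h_O$. Applying $\kappa$, we find that $f$ is an integer combination of the coefficients of $\Theta$. ∎

### 2.3

We attach a quiver to each ring of 1.3. Put $T_0=T\sqcup\{0\}$ and $z_0=1$.

| $R$ | vertices | arrows in $T_0$ | arrows in $S$ | $m$ | $\nu$ | $\delta$ |
|---|---|---|---|---|---|---|
| $F$ | one | alternating loops | general loops | $2n$ | $N$ | $\operatorname{Pf}X_0$ |
| $F\times F^{op}$ | two | general, $1\to2$ | none | $(n,n)$ | $(N,N)$ | $\det X_0$ |
| $M_2(F)$ | one | symmetric loops | general loops | $n$ | $2N$ | $\det X_0$ |

In each case $\delta^N\in SI(m,\nu)$. The pencils of size $N$ are parametrized by $A\in E'(\nu)$. In the three cases the pencil $Y(A)$ is, respectively,
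$$\sum_{T_0}A_tz_t+\sum_S(A_sx_s+A_s^\top x_s^*),\qquad\Big(\sum_{T_0}A_tz_t,\ \sum_{T_0}A_t^\top z_t\Big),$$
$$\Big(\sum_{T_0}A_tz_t+\sum_S(A_sx_s-A_s^\top x_s^*)\Big)\varepsilon^{-1},\qquad\text{where }\varepsilon=1_N\otimes\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The group of units of $M_N(R_0)$ is $GL(\nu)$, and $gY(A)g^*=Y(gA)$. So Lemma 1.3.1 says that
$$P_N(Y(gA))=\prod_i\det(g_i)^{m_i}\,P_N(Y(A)).\tag{5}$$

**Proposition 2.3.1.** *For every $K$,*
$$C_n(K\otimes R)=K[E(m)][1/\delta]^{GL(m)}=K\otimes\bigcup_N\delta^{-N}SI(m,\nu).$$
*Under this identification, $\pi\big(P_N(Y(A))\big)=\pm\,\delta^{-N}\Theta(A,X)$.*

*Proof.* Let $X\in E(m)(B)$ with $X_0$ invertible. We define a symplectic representation $\rho_X$ on $B^{2n}$. In the three cases take
$$\Omega=X_0,\qquad\Omega=\begin{pmatrix}0&X_0\\-X_0^\top&0\end{pmatrix},\qquad\Omega=\begin{pmatrix}0&X_0\\-X_0&0\end{pmatrix},$$
and substitute $x_s\mapsto X_sX_0^{-1}$ and $z_t\mapsto X_tX_0^{-1}$. In the first case this determines $\rho_X$. In the second it gives the action of the first factor on the first summand $B^n$, and the other factor acts by adjoints. In the third we also put $x_s^*\mapsto X_s^\top X_0^{-1}$ and substitute in each entry of $M_2(F)$.

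Every symplectic representation is Zariski-locally isomorphic to some $\rho_X$. In the first case, choose a basis. In the second, choose bases of the two Lagrangians. In the third, the matrix units $\epsilon_{11}$ and $\epsilon_{22}=\epsilon_{11}^*$ cut out two Lagrangians. Choose a basis of the first and transport it by $\epsilon_{21}$. The relation $\epsilon_{12}^*=-\epsilon_{12}$ then says that $X_0$ is symmetric, and $z_t^*=z_t$ says that $X_t$ is symmetric.

In all cases, the isomorphisms $\rho_X\to\rho_{X'}$ are the changes of these bases, that is, the $g\in GL(m)(B)$ with $gX=X'$. Remark 1.1.2 now gives the first equality. The second follows from (G2) and (4).

The law
$$Y\longmapsto\operatorname{Pf}\big(\rho_X(Y)(1_N\otimes\Omega)\big)\big/\operatorname{Pf}(\Omega)^N$$
satisfies (2) for $\operatorname{pf}\circ\rho_X$. By uniqueness it is the value of $\pi\circ P_N$ at $X$. For $Y=Y(A)$, the matrix in the numerator is the one defining $\Theta$, up to the order of the indices. Finally, $\operatorname{Pf}(\Omega)=\pm\delta$. ∎

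**Remark 2.3.2.** In the first two cases, $K[E(m)][1/\delta]$ is induced from the stabilizer $G$ of $X_0=J$, respectively of $X_0=1$. This stabilizer is $Sp_{2n}$, respectively $GL_n$. The inducing module is the coordinate ring $\mathcal O$ of the representations of the free algebra, with $G$ acting by conjugation. The quotient $GL(m)/G$ is affine, so Shapiro's lemma [13, I.4.6, I.5.13] and (4) give $H^1(G,\mathcal O)=0$ over every $K$.

## §3 Proof of the Main Theorem

### 3.1 Free algebras

Both $\mathcal P_n$ and $C_n$ commute with the direct limit over finite sets of generators. For the rings in (a) both commute with base change from $\mathbb Z$: the first by construction, the second by Proposition 2.3.1. So we may work in the setting of 1.3.

By (5), the polynomial $P_N(Y(A))\in\mathbb Z[E'(\nu)]\otimes\mathcal P$ is a semi-invariant of weight $m$. The module $\mathbb Z[E'(\nu)]$ is good, and remains so after twisting by a character. We may therefore apply (4) with $B=\mathcal P$, whether or not $\mathcal P$ has torsion, and obtain
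$$P_N(Y(A))\in SI'(\nu,m)\otimes\mathcal P.$$
This tensor defines a surjection $\sigma_N:SI'(\nu,m)^\vee\to\mathcal P^{[N]}$.

By Proposition 2.3.1 and Theorem 2.2.1, the composite $\pi\sigma_N$ is an isomorphism onto $\delta^{-N}SI(m,\nu)$. Hence $\pi$ maps $\mathcal P^{[N]}$ bijectively onto $\delta^{-N}SI(m,\nu)$. As $N$ grows, the former groups exhaust $\mathcal P$ by Lemma 1.3.2, and the latter exhaust $C_n(R)$. This proves (a). ∎

### 3.2 Free groups

Let $\Phi$ be a free group, which we may take of finite rank $r$. Put $G=Sp_{2n}$, $H=G^r$ and $\tilde H=GL_{2n}^r$, so that $C_n(K\Phi)=K[H]^G$. Suppose first that $K=k$ is an algebraically closed field.

We use the following facts about reductive groups over $k$. Recall that a tilting module is one with both a good filtration and a Weyl filtration.

* Good modules of countable dimension have no higher cohomology. They are closed under extensions, direct summands, ascending unions, tensor products, and quotients by good submodules [13, II.4.13–4.21].
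* The $H\times H$-module $k[H]$ has a filtration with factors $\nabla(\lambda)\otimes\nabla(\lambda^*)$ [13, II.4.20].
* A finite-dimensional good module has a finite left resolution by tilting modules [22], [8].
* The exterior powers of $k^{2n}$ are tilting modules for $G$ [8, Appendix A].

It follows that every tilting $H$-module is a summand of a sum of tensor products of exterior powers of the natural modules. It also follows that good $GL_{2n}$-modules are good for $G$.

Let $Z$ be the coordinate ring of the space of $r$-tuples $(z_i)$ in $\Lambda\subset M_{2n}$. It is good for $G$ by (G2). The map $(x_i)\mapsto(x_ix_i^*)$ identifies $\tilde H/H$ with the open set where $\prod\operatorname{pf}(z_i)\ne0$. This makes $k[\tilde H]$ a $Z$-algebra. If $\mathfrak m\subset Z$ is the ideal of the point $(1,\dots,1)$, then $k[\tilde H]/\mathfrak m\,k[\tilde H]=k[H]$.

**Lemma 3.2.1.** *With $G$ acting by conjugation, the sequence*
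$$(\mathfrak m\otimes_kk[\tilde H])^G\longrightarrow k[\tilde H]^G\longrightarrow k[H]^G\longrightarrow0$$
*is exact.*

*Proof.* For a $G$-equivariant $Z$-module $M$ put $\mathcal K(M)=\ker(\mathfrak m\otimes_kM\to M)$. Call $M$ *admissible* if it is flat over $Z$ and both $M$ and $\mathcal K(M)$ are good. In that case $\mathfrak mM$ is also good, so
$$(\mathfrak m\otimes M)^G\to M^G\to(M/\mathfrak mM)^G\to0$$
is exact. It therefore suffices to show that $k[\tilde H]$ is admissible.

For flat $M$ we have $\mathfrak mM=\mathfrak m\otimes_ZM$, so $\mathcal K$ is exact on short exact sequences of flat modules. Hence admissible modules are closed under extensions, summands, ascending unions, flat quotients by admissible submodules, and tensor products over $k$ with good modules.

The module $Z=k\oplus\mathfrak m$ is admissible, because $f\mapsto f\otimes1$ splits $\mathfrak m\otimes Z\to\mathfrak m$. So is $k[\tilde H/H]$, which is an ascending union of copies of $Z$.

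For an $H$-module $V$ put $\operatorname{ind}V=(k[\tilde H]\otimes V)^H$, with $G$ acting by left translation. Since $\tilde H/H$ is affine, this functor is exact and takes $Z$-flat values. If $V$ is a tensor product of exterior powers of the natural modules, it extends to $\tilde H$. Then $\operatorname{ind}V\cong k[\tilde H/H]\otimes V$ is admissible. Passing to summands, $\operatorname{ind}V$ is admissible for tilting $V$. Using finite resolutions, it is admissible for $V=\nabla(\lambda)$.

Finally, $k[\tilde H]=\operatorname{ind}k[H]$. For the conjugation action it therefore has a filtration by equivariant $Z$-submodules with factors $\operatorname{ind}\nabla(\lambda)\otimes\nabla(\lambda^*)$. The module $\nabla(\lambda^*)$ is good for the diagonal $G\subset H$, being a tensor product of good modules. So these factors are admissible. ∎

Let $F$ be the free hermitian algebra on $x_1,\dots,x_r$. Let $F'$ be obtained from it by adjoining $z_1,\dots,z_r$. By (a), the natural map $F\to k\Phi$ gives a surjection
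$$\psi:C_n(F)\longrightarrow\mathcal P_n(k\Phi).$$
It sends $\det x_i=\operatorname{pf}(x_ix_i^*)$ to $1$, so it extends to the localization $k[\tilde H]^G$.

The two morphisms $F'\to F$ given by $z_i\mapsto x_ix_i^*$ and by $z_i\mapsto1$ become equal in $k\Phi$. By (a) for $F'$,
$$\psi\big(h(xx^*,x)\big)=\psi\big(h(1,x)\big)$$
for all $h(z,x)\in C_n(F')$. After localization this holds for all $h\in(Z\otimes k[\tilde H])^G$. So $\psi$ kills the image of $(\mathfrak m\otimes k[\tilde H])^G$. By Lemma 3.2.1, this image is the kernel of the surjection $\pi\psi:k[\tilde H]^G\to k[H]^G$. Hence $\pi$ is bijective over $k$.

Now take $K=\mathbb Z$. The rings $C_n(\mathbb Z\Phi)$ and $C_n(F)$ are finitely generated [10], and so is the quotient $\mathcal P_n(\mathbb Z\Phi)$ of the latter. The ring $C_n(\mathbb Z\Phi)$ is torsion-free, and its formation commutes with base change [9, Lemma 2.7]. Thus $\operatorname{Spec}\pi$ is a morphism of schemes of finite type over $\mathbb Z$, with flat source, which is an isomorphism on all geometric fibres. It is therefore an isomorphism [11, 17.9.5]. Base change to $K$ proves (b). ∎

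### 3.3 Formally smooth algebras

We treat (c) and (d) together. In case (c), using Lemma 1.1.3, we work with ordinary algebras, multiplicative laws, $n$-dimensional representations and $G=GL_n$. In case (d) we work with algebras with involution and $G=Sp_{2n}$. In both cases $\mathcal P(-)$ denotes the universal ring of the laws. We need two known results.

* A law with values in an algebraically closed field comes from a representation over that field. This is [4, Theorem A] in case (c). In case (d) it is the first main theorem of [20], together with Lemma 1.1.4.
* If $K$ is noetherian and $G$ acts on a finitely generated commutative $K$-algebra $\mathcal R$, then $\mathcal R^G$ is finitely generated [10] and $H^1(G,\mathcal R)$ is a finitely generated $\mathcal R^G$-module [14].

Write the given algebra as $F/I$, with $F$ free and finitely generated. Let $\mathcal O$ and $\mathcal O/\mathfrak J$ be the coordinate rings of the representations of $F$ and of $F/I$. The ideal $\mathfrak J$ is generated by the matrix entries of the elements of $I$.

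By (a) we have $\mathcal P(F)=\mathcal O^G$, so $\mathcal P(F/I)=\mathcal O^G/\mathfrak a$ for some ideal $\mathfrak a$. Put $\mathfrak b=\mathfrak J^G$. By Remark 2.3.2,
$$\ker\pi=\mathfrak b/\mathfrak a,\qquad\operatorname{coker}\pi=H^1(G,\mathfrak J).$$
In particular $\mathfrak b$ annihilates $H^1(G,\mathfrak J)$. By the first result above, every homomorphism from $\mathcal P(F/I)$ to an algebraically closed field factors through $\pi$. So $\mathfrak b/\mathfrak a$ is nil. Since $\mathcal O^G$ is noetherian, $\mathfrak b^c\subset\mathfrak a$ for some $c\ge1$.

Apply the second result to the Rees algebra $\mathcal R=\bigoplus_{l\ge0}\mathfrak J^l$. Choose $l_0\geq 1$ bounding the degrees of homogeneous generators of $\mathcal R^G$ and of $H^1(G,\mathcal R)$. The latter module vanishes in degree $0$. For $l>cl_0$ we obtain
$$(\mathfrak J^l)^G\subset\mathfrak b^c\subset\mathfrak a,\qquad\operatorname{im}\big(H^1(G,\mathfrak J^l)\to H^1(G,\mathfrak J)\big)\subset\mathfrak b\,H^1(G,\mathfrak J)=0.\tag{6}$$

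By formal smoothness, $F/I^l\to F/I$ has a section. In case (d) it can be chosen to respect the involutions. To see this, lift through one square-zero ideal at a time, and replace each lift $s$ by the homomorphism $u\mapsto\frac12\big(s(u)+s(u^*)^*\big)$.

Since $F$ is free, the section lifts to an endomorphism $\sigma$ of $F$ with $\sigma\equiv\mathrm{id}\pmod I$ and $\sigma(I)\subset I^l$. The induced $G$-equivariant endomorphism of $\mathcal O$ is the identity modulo $\mathfrak J$ and sends $\mathfrak J$ into $\mathfrak J^l$. By functoriality of $\mathcal P$, its restriction to $\mathcal O^G$ is the identity modulo $\mathfrak a$.

Hence $\sigma$ acts as the identity on $\ker\pi$ and on $\operatorname{coker}\pi$. By (6) it also acts as zero on both. So both vanish, and the Theorem is proved. ∎

### 3.4 The corollaries

We recall the terms in Corollary A from [4] and [20]. Let $(D,P)$ take values in $K$. For $y=\sum\tau_iy_i$ with $y_i\in\Lambda$, substitute $y$ for $\tau$ in the polynomial $P(\tau-y)$. The result lies in $R[\tau_1,\tau_2,\dots]$. Its coefficients, for all choices of the $y_i$, generate the two-sided ideal $\operatorname{CH}(P)$. The two-sided ideal $\ker D$ consists of the $c\in R$ with $D(1+cu)=1$ for all $L$ and all $u\in L\otimes R$.

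*Proof of Corollary A.* By Lemma 1.1.4, $P$ is a Pfaffian law and $D(u)=P(uu^*)$. Let $c$ be one of the coefficients just described. It suffices to show that $D(1+c\sum\beta_su_s)=1$ for $u_s\in R$ and indeterminates $\beta_s$.

Map $F$ to $R$ by $z_i\mapsto y_i$ and $x_s\mapsto u_s$, and put $C=C_n(F)$. By (a) there is $\phi:C\to K$ such that $P$ and $D$ pull back to $\phi\circ\operatorname{pf}\circ j_n$ and $\phi\circ\det\circ j_n$. So $c$ is the image of the corresponding coefficient $\tilde c\in C\otimes F$ formed with $\operatorname{pf}\circ j_n$.

A matrix $Y\in\Lambda\subset M_{2n}$ is a root of $\operatorname{pf}(\tau-Y)$, by the classical Pfaffian Cayley–Hamilton theorem [15, §2]. Hence the $C$-linear extension of $j_n$ kills $\tilde c$, and
$$D\Big(1+c\sum\beta_su_s\Big)=\phi\Big(\det\Big(1+j_n(\tilde c)\sum\beta_s\,j_n(x_s)\Big)\Big)=1.\qquad∎$$

Let $G=Sp_{2n}$. A *$G$-pseudocharacter* of $\Pi$ over $B$ is a family of ring homomorphisms $\phi_\gamma:\mathbb Z[G^r]^G\to B$, indexed by $r\ge1$ and $\gamma\in\Pi^r$. It must be compatible with reindexing along arbitrary maps of index sets, and with multiplication of the last two entries of a tuple [16, §11], [9].

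*Proof of Corollary B.* View $\gamma$ as a homomorphism $\Phi_r\to\Pi$, where $\Phi_r$ is free on $g_1,\dots,g_r$. A pseudocharacter is compatible with the automorphisms $g_i\mapsto g_ig_j$ for $i\ne j$, hence with their inverses. It is therefore compatible with appending $\gamma_i\gamma_j^{\pm1}$ to a tuple, and so with all homomorphisms $\Phi_r\to\Phi_{r'}$. By (b), a pseudocharacter is thus the same as a family of Pfaffian laws $P_\gamma$ on the rings $\mathbb Z\Phi_r$, compatible with all such homomorphisms.

A Pfaffian law on $\mathbb Z\Pi$ gives such a family by pullback. Conversely, given the family, we are forced to put
$$P\Big(\lambda_0+\sum\lambda_i(\gamma_i+\gamma_i^{-1})\Big)=P_\gamma\Big(\lambda_0+\sum\lambda_i(g_i+g_i^{-1})\Big),\qquad\lambda_i\in L.$$

We check that this is well defined. The group $\Lambda\subset\mathbb Z\Pi$ has a basis consisting of $1$ and one element $\theta+\theta^{-1}$ for each subset $\{\theta,\theta^{-1}\}\ne\{1\}$ of $\Pi$. Any expression on the left reduces to the expression in this basis by the following moves:

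* permuting or inverting entries;
* merging equal entries;
* absorbing an entry $\gamma_i=1$ into $\lambda_0$;
* inserting or deleting a term with $\lambda_i=0$.

Each move comes from a homomorphism of free groups, so it leaves the right side unchanged.

Thus $P$ is a homogeneous polynomial law of degree $n$. By compatibility, its pullback along any $\gamma$ is $P_\gamma$. It satisfies (P1) and (P2), because any $a,b,u$ lift simultaneously to some $\Phi_r$. This proves the bijection. The last assertion follows from Lemma 1.1.4 and Corollary A. ∎
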